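\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\Mon}{Mon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title[Stanley depth of Veronese ideals]{Cyclic cancellation and the \\ Stanley depth of Veronese ideals}
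\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ideal generated by the squarefree monomials of degree $d$ in $n$ variables has Stanley depth $d+\lfloor (n-d)/(d+1)\rfloor$, and that the $k$-th power of the graded maximal ideal has Stanley depth $\lceil n/(k+1)\rceil$.
The first formula was conjectured by Cimpoea\c{s} and by Keller, Shen, Streib and Young, and the second by Cimpoea\c{s}.
The decompositions are explicit, and come from a weighted cyclic form of the rule that produces symmetric chains in a product of chains.
As applications, we compute the Stanley depth of all powers of monomial complete intersections and, when the number of variables is large, of all ideals of Veronese type whose exponent bounds are at least two.
\end{abstract}

\maketitle

\section{Introduction}
When a generating function has a nonnegative expansion in some natural basis, one would like to see the expansion come from a partition of the objects being counted. The model example is the symmetric chain decomposition of a product of chains \cite{dBTK,GK}, which accounts for the unimodality of its rank numbers. Schweitzer and Vecchi recently took a suitably ordered decomposition of this kind and described its initial elements by linear inequalities. They used it to lift the unimodality of Chow polynomials to a statement about monomials \cite{SV}.

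For the Hilbert series of a monomial ideal $I\subseteq K[x_1,\ldots,x_n]$, the corresponding partitions are the \emph{Stanley decompositions} \cite{Sta82}, and their quality is measured by the \emph{Stanley depth} $\sdepth I$. Herzog, Vladoiu and Zheng reduced its computation to a problem on interval partitions inside a product of chains \cite{HVZ}, but exact values are hard to obtain; see the survey \cite{Her}. Already for the maximal ideal $\fm=(x_1,\ldots,x_n)$, the formula $\sdepth\fm=\lceil n/2\rceil$ is a theorem of Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY}.

Two families of ideals extend $\fm$ in an obvious way: the \emph{squarefree Veronese ideals} $I_{n,d}$, generated by all squarefree monomials of degree $d$, and the powers $\fm^k$. For each of them a count of monomials bounds the Stanley depth from above, and the bound was conjectured to be sharp, for $I_{n,d}$ in \cite{Cim13,KSSY} and for $\fm^k$ in \cite{Cim08}. Both conjectures are known to hold at the level of Hilbert series \cite{BKU,GLW}. What has been missing is the partition of the monomials.

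We construct these partitions in all cases. The first main result concerns the squarefree family.

\begin{theorem}\label{thm:main1}
For all $1\leq d\leq n$,
\[
\sdepth I_{n,d}=d+\left\lfloor\frac{n-d}{d+1}\right\rfloor .
\]
\end{theorem}

This formula was known for $d=1$ \cite{BHKTY}, and Keller, Shen, Streib and Young proved it for $n<5d+4$ \cite{KSSY}. The widest range we are aware of is
\[
n\leq (d+1)\left\lfloor \tfrac{1+\sqrt{5+4d}}{2}\right\rfloor+2d,
\]
due to Ge, Lin and Shen \cite{GLS}. For fixed $d$ and large $n$, their lower bound has order $\sqrt n$, whereas the true value is linear in $n$. The second main result settles the other conjecture.

\begin{theorem}\label{thm:main2}
For all $n,k\geq 1$,
\[
\sdepth \fm^k=\left\lceil\frac{n}{k+1}\right\rceil .
\]
\end{theorem}

The plan of both proofs resembles that of \cite{SV}. We cut the monomials into blocks indexed by explicit initial elements, identify each block with a standard model, and decompose the model. In the Boolean case, the initial elements of \cite{SV} are the words in which every $1$ can be cancelled against a later $0$. We cancel every $1$ against $c$ later zeros, and we do so around a cycle. For sets with exactly $d$ elements this weighted cyclic matching is the block structure of \cite{KSSY}, and our lowest intervals are theirs. The new step is to apply it to all monomials at once. The model is then no longer a chain, but the family of cyclic words without $c$ consecutive zeros, and the core of the paper is an interval partition of this family.

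Theorem \ref{thm:main2} has consequences for two further classes. We determine the Stanley depth of every power of a monomial complete intersection. We also obtain a lower bound for the ideals of Veronese type, which correspond to the upper part of an arbitrary product of chains, and show that it is exact when $n$ is large and every exponent is allowed to reach two.

Section \ref{sec:background} collects what we need on Stanley depth, interval partitions and symmetric chains. Section \ref{sec:cancel} constructs the blocks, and Section \ref{sec:gaps} decomposes the model. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:main1} and \ref{sec:main2}. The applications are in Section \ref{sec:applications}.

\section{Background}\label{sec:background}
We fix a field $K$, which plays no role, and write $\bN=\{0,1,2,\ldots\}$. For $a\in\bN^n$ we put $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=a_1+\cdots+a_n$.

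\subsection{Stanley depth}
For $Z\subseteq\{1,\ldots,n\}$, let $\Mon(Z)$ be the set of monomials in the variables $x_i$ with $i\in Z$.

\begin{definition}
A \emph{Stanley space} of dimension $|Z|$ is a set $x^a\Mon(Z)$. A \emph{Stanley decomposition} of a nonzero monomial ideal $I$ is a partition of the monomials of $I$ into finitely many Stanley spaces. The \emph{Stanley depth} of $I$ is the largest $s$ for which $I$ has a Stanley decomposition with all dimensions at least $s$.
\end{definition}

The upper bounds in our two theorems are known \cite{Cim08,Cim13,KSSY}. We include the short argument.

\begin{proposition}\label{prop:upper}
If $I$ is generated by a set $G$ of monomials of degree $d$, then
\begin{equation}\label{eq:count}
|G|\cdot\sdepth I\leq\binom{n+d}{d+1}.
\end{equation}
Moreover, $\sdepth\fm^k\leq\lceil n/(k+1)\rceil$ and $\sdepth I_{n,d}\leq d+\lfloor (n-d)/(d+1)\rfloor$.
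\end{proposition}
\begin{proof}
Take a Stanley decomposition with all dimensions at least $s$. Each $u\in G$ is minimal in $I$, so the space containing it has the form $u\Mon(Z_u)$. The monomials $ux_i$, for $u\in G$ and $i\in Z_u$, are distinct and have degree $d+1$. This gives \eqref{eq:count}. For $\fm^k$ we get $s\leq (n+k)/(k+1)$, which is the stated bound.

For $I_{n,d}$, at least $s-d$ of the monomials $ux_i$ are squarefree for each $u$. Hence $(s-d)\binom nd\leq\binom n{d+1}$, that is, $s-d\leq (n-d)/(d+1)$.
\end{proof}

\subsection{Interval partitions}
We identify subsets of a finite set $E$ with binary words on $E$. An \emph{interval} $[A,B]=\{T: A\subseteq T\subseteq B\}$ is the set of words in which the letters on $A$ are fixed to $1$, those on $E\setminus B$ are fixed to $0$, and all others are free.

\begin{definition}
The \emph{deficiency} of $[A,B]$ is $|E\setminus B|$, the number of letters fixed to $0$. For a family $\cF$ of words on $E$, we write $\dfc\cF$ for the least $z\geq0$ such that $\cF$ can be partitioned into intervals of deficiency at most $z$.
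\end{definition}

The link with Stanley depth is the easy direction of the correspondence in \cite{HVZ}.

\begin{remark}\label{rem:support}
The monomials in $\Mon(E)$ whose support lies in $[A,B]$ form the Stanley space $\bigl(\prod_{i\in A}x_i\bigr)\Mon(B)$. Thus the monomials whose support lies in $\cF$ can be partitioned into finitely many Stanley spaces of dimension at least $|E|-\dfc\cF$.
\end{remark}

We will use three rules without further comment.
\begin{itemize}
\item For disjoint families on the same set, $\dfc(\cF\sqcup\cG)\leq\max(\dfc\cF,\dfc\cG)$.
\item For families on disjoint sets, $\dfc(\cF\times\cG)\leq\dfc\cF+\dfc\cG$.
\item Keeping only the words with a prescribed letter in one position, and then forgetting that position, does not increase $\dfc$. We call this operation \emph{restriction}.
\end{itemize}
They follow by taking unions, products and traces of interval partitions.

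\subsection{Symmetric chains and their initial elements}
Let $C_r$ be the chain $\{0<1<\cdots<r\}$. By \cite[Theorem~3.4]{SV}, the poset $C_{r_1}\times\cdots\times C_{r_\ell}$ has a symmetric chain decomposition whose initial elements are the points $a$ with
\begin{equation}\label{eq:SV}
a_s\leq\sum_{i>s}(r_i-2a_i)\qquad\text{for all } s.
\end{equation}
When every $r_i$ equals $1$, these are the initial elements of the bracketing decomposition of \cite{GK}. There one deletes factors $10$ from a word for as long as possible. The words with the same deleted letters form a block, and the block is a chain because the surviving letters read $0\cdots01\cdots1$. The next section modifies this construction.

\section{Cyclic cancellation}\label{sec:cancel}
Fix an integer $c\geq1$, and write $0^c$ for a string of $c$ zeros. Deleting factors $10^c$ instead of $10$ amounts to changing the coefficient $2$ in \eqref{eq:SV} to $c+1$.

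\begin{proposition}\label{prop:ballot}
Every $1$ in a binary word $a_1\cdots a_\ell$ can be removed by successive deletions of factors $10^c$ if and only if
\begin{equation}\label{eq:ballot}
c\,a_s\leq\sum_{i>s}\bigl(1-(c+1)a_i\bigr)\qquad\text{for all } s.
\end{equation}
\end{proposition}
\begin{proof}
Put $\sigma_s=\sum_{i\geq s}(1-(c+1)a_i)$, so that $\sigma_{\ell+1}=0$. Condition \eqref{eq:ballot} says that all $\sigma_s$ are nonnegative. If a factor $10^c$ occupies the positions $s,\ldots,s+c$, then the sums at these positions are at least $\sigma_{s+c+1}$, and deleting the factor does not change the other sums. So the condition holds before a deletion if and only if it holds afterwards.

A word without ones satisfies the condition, which proves necessity. Conversely, if the condition holds, then the last $1$ is followed by at least $c$ zeros. We delete this factor and conclude by induction.
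\end{proof}

We call a word \emph{closed} if it satisfies \eqref{eq:ballot} and has exactly $c$ times as many zeros as ones. By Proposition \ref{prop:ballot}, the closed words are those that can be reduced to the empty word.

We now place the positions on the cycle $\bZ_n$, as in the cycle lemma \cite{DM} and in \cite{KSSY}. Every subset $R\subseteq\bZ_n$ inherits a cyclic order.

\begin{definition}
For a cyclically ordered set $R$ with $N>c$ elements, let $\cD(R)$ be the family of words on $R$ that do not have $c$ cyclically consecutive zeros. We also denote it by $\cD(N)$.
\end{definition}

If $N\geq Lc$, then the cycle contains $L$ disjoint arcs of length $c$. Therefore
\begin{equation}\label{eq:manyones}
\text{every word in $\cD(N)$ with $N\geq Lc$ has at least $L$ ones.}
\end{equation}

Both decompositions below rely on Newman's lemma \cite{New}. Suppose that every sequence of moves terminates, and that any two moves available in the same state can be performed in either order with the same result. Then the terminal state depends only on the starting state.

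\subsection{Squarefree monomials}
Let $d\geq1$ and $n=(d+1)(c+1)-1$. An \emph{initial pair} $(R,p)$ consists of a nonempty set $R\subseteq\bZ_n$ and a word $p$ on $\bZ_n\setminus R$ that is closed on each arc between consecutive elements of $R$. If $p$ has $m$ ones, then it has $mc$ zeros, and
\[
|R|=L(c+1)-1,\qquad\text{where } L=d+1-m\geq1 .
\]
The \emph{block} $\cB(R,p)$ consists of the words that agree with $p$ outside $R$, and whose restriction to $R$ is arbitrary if $L=1$ and belongs to $\cD(R)$ if $L\geq2$.

\begin{theorem}\label{thm:blocks1}
The blocks $\cB(R,p)$ partition the family of words on $\bZ_n$ with at least $d$ ones.
\end{theorem}
\begin{proof}
A state is a word on a subset $R$ of $\bZ_n$. A move selects $c+1$ cyclically consecutive positions of $R$ that read $10^c$, and deletes them. Two different moves in the same state start at different ones, so they use disjoint sets of positions. They can therefore be performed in either order, with the same result. Hence every word $w$ on $\bZ_n$ has a unique terminal state, on a set $R(w)$. This set is nonempty, since $c+1$ does not divide $n$.

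Suppose that a sequence of moves ends on a nonempty set $R$. Each of its moves takes place inside one arc between consecutive elements of $R$. So $w$ can be reduced to $R$ if and only if $R$ and the restriction of $w$ to $\bZ_n\setminus R$ form an initial pair. It follows that the words on $\bZ_n$ are partitioned into classes indexed by the initial pairs. The class of $(R,p)$ consists of the words that agree with $p$ outside $R$ and admit no move on $R$.

If $L=1$, then $|R|=c$ and no word on $R$ admits a move. The class is $\cB(R,p)$, and all its words have at least $m=d$ ones.

Let $L\geq2$. In a nonzero word, every maximal run of zeros is preceded by a $1$. Thus the words on $R$ that admit no move are the zero word and the members of $\cD(R)$. The zero word gives $m<d$ ones in total. By \eqref{eq:manyones}, a member of $\cD(R)$ gives at least $m+L>d$ ones. So the part of the class with at least $d$ ones is exactly $\cB(R,p)$.
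\end{proof}

\subsection{Arbitrary monomials}
Let $k\geq1$ and $n=(k+1)c+1$. A state is now a pair $(R,b)$ with $R\subseteq\bZ_n$ and $b\in\bN^R$, and we extend $b$ by zero outside $R$. Moves are allowed only when $|R|>c+1$. A move selects $i\in R$ such that $b_i\geq1$ and $b$ vanishes on the $c$ elements of $R$ that follow $i$. It lowers $b_i$ by one and deletes those $c$ elements from $R$.

In this setting, $(R,p)$ is an \emph{initial pair} if $p\in\bN^n$ and some sequence of moves leads from $(\bZ_n,p)$ to $(R,0)$. The number of moves is then $m=|p|$, and
\[
|R|=Lc+1,\qquad\text{where } L=k+1-m\geq 1 .
\]
In particular there are finitely many initial pairs. The block $\cB(R,p)$ consists of the monomials $x^{p+b}$ with $b\in\bN^R$, where $b$ is arbitrary if $L=1$, and has its support in $\cD(R)$ if $L\geq2$.

\begin{theorem}\label{thm:blocks2}
The blocks $\cB(R,p)$ partition the monomials of $\fm^k$.
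\end{theorem}
\begin{proof}
Every state reached from $(\bZ_n,a)$ has $|R|=Lc+1$ for some $L\geq1$. Suppose that moves are available at two positions $i\neq j$. The two strings of zeros are disjoint and contain neither $i$ nor $j$, so $|R|\geq2c+2$ and $L\geq3$. After one of the moves we have $L\geq2$, so the other is still allowed, and the two orders give the same state. Hence each $a\in\bN^n$ has a unique terminal state.

A move at $i$ is undone by reinserting its $c$ positions with exponent zero and raising the exponent at $i$. Whatever the other exponents are, the move is legal in the resulting state. Consequently, if a sequence of moves leads from $(\bZ_n,a)$ to $(R,b)$, then it leads from $(\bZ_n,a-b+b')$ to $(R,b')$ for every $b'\in\bN^R$. Taking $b'=0$ shows that $(R,a-b)$ is an initial pair. Conversely, if $(R,p)$ is initial, then $(\bZ_n,p+b)$ can be reduced to $(R,b)$ for every $b\in\bN^R$. So each $a$ has a unique expression $a=p+b$ with $(R,p)$ initial and $(R,b)$ terminal.

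If $L=1$, then every $(R,b)$ is terminal and $|p|=k$. If $L\geq2$, then $(R,b)$ is terminal exactly when $b=0$ or the support of $b$ lies in $\cD(R)$. In the first case $|p+b|=m<k$. In the second case $|p+b|\geq m+L>k$, by \eqref{eq:manyones}.
\end{proof}

\begin{remark}
It matters that the position $i$ survives a move, and that only the zeros after it are deleted. This is what makes each block a monomial multiple of a set defined by supports alone, so that a single model serves for both theorems.
\end{remark}

\section{Words with short gaps}\label{sec:gaps}
This section proves the following bound for the model.

\begin{theorem}\label{thm:model}
Let $c\geq1$, $L\geq2$ and $2c+1\leq N\leq L(c+1)-1$. Then
\[
\dfc\cD(N)\leq(L-1)c .
\]
\end{theorem}

We begin with $L=2$, where $N=2c+1$. The second assertion of the next lemma is the theorem of \cite{BHKTY}. The partition that gives the first assertion also gives the second, so we prove both.

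\begin{lemma}\label{lem:parity}
We have $\dfc\cD(2c+1)\leq c$. Moreover, for $a\geq1$ the family of nonzero words of length $a$ has deficiency at most $\lfloor a/2\rfloor$.
\end{lemma}
\begin{proof}
Let $N=2c+1$. Relabel the positions by the bijection $i\mapsto2i$ of $\bZ_N$, and use the cyclic order of the new labels. For a nonempty set $T$ and $i\in T$, let the \emph{gap} of $i$ be its distance, between $1$ and $N$, from the preceding element of $T$. Let $A(T)$ be the set of elements with odd gap. The gaps add up to $N$, so $A(T)$ is nonempty. Consecutive elements of $A(T)$ are at odd distance, and every other element of $T$ is at even distance from the last element of $A(T)$ before it.

Conversely, let $A$ be a nonempty set all of whose gaps are odd. Let $B(A)$ consist of $A$ and of the positions outside $A$ at even distance from the last element of $A$ before them. Then $A(T)=A$ for all $T\in[A,B(A)]$. So these intervals partition the nonzero words. In each gap of $A$, exactly half of the interior positions lie outside $B(A)$. The deficiency of $[A,B(A)]$ is therefore $(N-|A|)/2\leq c$.

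This proves the second assertion for odd $a\geq3$. The case $a=1$ is trivial, and the case of even $a$ follows from that of $a+1$ by restricting one letter to $0$.

For a singleton $A=\{i\}$ we have $B(A)=\{i,i+2,\ldots,i+2c\}$. In the original labels, this is the arc of length $c+1$ starting at the element of $A$. The intervals with $|A|=1$ thus contain exactly the nonzero words with $c$ consecutive zeros, and the remaining intervals partition $\cD(N)$.
\end{proof}

For larger $L$ we cut the cycle open. For $1\leq a\leq c$, let $\cW(\ell,a)$ be the family of linear words $w$ of length $\ell$ such that $0^{c-a}w$ has no factor $0^c$. Restricting the last letter to $1$ gives
\begin{equation}\label{eq:shorten}
\dfc\cW(\ell-1,a)\leq\dfc\cW(\ell,a).
\end{equation}

\begin{lemma}\label{lem:base}
For $1\leq a\leq c$ we have $\dfc\cW(2c+1,a)\leq c+1$.
\end{lemma}
\begin{proof}
Write a word as $u_1\cdots u_c\,\varepsilon\,v_1\cdots v_c$. Put $P=\{1,\ldots,a\}$ and $Q=\{a+1,\ldots,c\}$, and write $u_P$, $v_P$, $u_Q$, $v_Q$ for the corresponding subwords.

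A word with $\varepsilon=1$ belongs to the family if and only if $u_P\neq0$ and $v\neq0$. By Lemma \ref{lem:parity}, this part has deficiency at most $\lfloor a/2\rfloor+\lfloor c/2\rfloor\leq c$.

Now let $\varepsilon=0$. If $u_j$ is the last $1$ of $u$ and $v_i$ is the first $1$ of $v$, then there are $c-j+i$ zeros between them. Call a pair $i<j$ with $v_i=u_j=1$ an \emph{inversion}. The word belongs to the family if and only if
\begin{equation}\label{eq:inv}
u_P\neq0\quad\text{and}\quad (u,v)\text{ has an inversion.}
\end{equation}
The letter $\varepsilon$ contributes one zero, so it remains to show that the pairs $(u,v)$ satisfying \eqref{eq:inv} form a family of deficiency at most $c$.

We first observe that, for a set $J$ of consecutive indices, the pairs $(u_J,v_J)$ with an inversion form a family of deficiency at most $|J|$. Indeed, group them by the first $i\in J$ with $v_i=1$ and the first $j>i$ with $u_j=1$. Each group is an interval. Its fixed zeros are the letters of $v_J$ before $i$ and the letters of $u_J$ strictly between $i$ and $j$, which is at most one for each index.

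We split the family \eqref{eq:inv} into three parts according to $(u_Q,v_Q)$.
\begin{enumerate}
\item[i)] The pair $(u_Q,v_Q)$ has an inversion. Then \eqref{eq:inv} only asks that $u_P\neq0$. This part has deficiency at most $|Q|+\lfloor a/2\rfloor$.
\item[ii)] The pair $(u_Q,v_Q)$ has no inversion, and $u_Q\neq0$. Group such pairs by the last $j\in Q$ with $u_j=1$. Each group is an interval whose fixed zeros are the letters of $u_Q$ after $j$ and the letters of $v_Q$ before $j$. Condition \eqref{eq:inv} now says that $u_P\neq0$ and $v_P\neq0$. Applying Lemma \ref{lem:parity} twice, this part has deficiency at most $|Q|+2\lfloor a/2\rfloor$.
\item[iii)] We have $u_Q=0$, which includes the case $Q=\varnothing$. Then $v_Q$ is free, and \eqref{eq:inv} says that $(u_P,v_P)$ has an inversion. This part has deficiency at most $|Q|+a$.
\end{enumerate}
Since $|Q|+a=c$, all three bounds are at most $c$.
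\end{proof}

\begin{lemma}\label{lem:linear}
Let $L\geq2$, $\ell\leq L(c+1)-1$ and $1\leq a\leq c$. Then $\dfc\cW(\ell,a)\leq(L-1)c+1$.
\end{lemma}
\begin{proof}
By \eqref{eq:shorten} we may take $\ell=L(c+1)-1$. We use induction on $L$, the case $L=2$ being Lemma \ref{lem:base}.

Let $L\geq3$ and $w\in\cW(\ell,a)$. Let $s$ be the last position in $\{1,\ldots,a\}$ that carries a $1$, and let $t$ be the last such position in $\{s+1,\ldots,s+c\}$. Both exist, and $t>a$. Prescribing $s$ and $t$ fixes zeros at the positions $s+1,\ldots,a$ and $t+1,\ldots,s+c$. Their number is
\[
(a-s)+(s+c-t)=a+c-t\leq c-1 .
\]

The word $0^{c-a}w$ has fewer than $c$ letters before the $1$ at $s$, and fewer than $c$ letters between the ones at $s$ and $t$. Hence the positions $1,\ldots,s-1$ and $a+1,\ldots,t-1$ are free. The suffix starting at $s+c+1$ is preceded by exactly $c-(t-s)$ zeros, so it ranges over $\cW(\ell-s-c,\,t-s)$. Here $1\leq t-s\leq c$ and $\ell-s-c\leq(L-1)(c+1)-1$. By induction, the words with given $s$ and $t$ form a family of deficiency at most
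\[
(c-1)+(L-2)c+1\leq (L-1)c+1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The case $L=2$ is Lemma \ref{lem:parity}, so let $L\geq3$. Number the positions $1,\ldots,N$. For a word in $\cD(N)$, let $s$ be the last position in $\{1,\ldots,c\}$ that carries a $1$, and let $t$ be the last such position in $\{s+1,\ldots,s+c\}$. Then $t>c$, and prescribing $s$ and $t$ fixes
\[
(c-s)+(s+c-t)\leq c-1
\]
zeros. The positions $c+1,\ldots,t-1$ are free.

The remaining positions, in the order $s+c+1,\ldots,N,1,\ldots,s-1$, carry a word of length $N-c-1$. It is preceded by exactly $c-(t-s)$ zeros and followed by the $1$ at $s$, so it ranges over $\cW(N-c-1,\,t-s)$. Since $N-c-1\leq(L-1)(c+1)-1$ and $L-1\geq2$, Lemma \ref{lem:linear} applies. We obtain
\[
\dfc\cD(N)\leq(c-1)+(L-2)c+1=(L-1)c. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}
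The main case is the one in which the count of Proposition \ref{prop:upper} leaves no room to spare.

\begin{theorem}\label{thm:tight1}
Let $c,d\geq1$ and $n=(d+1)(c+1)-1$. The subsets of $\{1,\ldots,n\}$ with at least $d$ elements can be partitioned into intervals $[A,B]$ with $|B|\geq d+c$.
\end{theorem}
\begin{proof}
Since $n-dc=d+c$, Theorem \ref{thm:blocks1} reduces the claim to $\dfc\cB(R,p)\leq dc$ for every initial pair. Let $p$ have $m$ ones and $mc$ zeros. If $m=d$, then the block is itself an interval of deficiency $dc$. Otherwise $L=d+1-m\geq2$, and the block is the product of the single word $p$ with $\cD(L(c+1)-1)$. By Theorem \ref{thm:model},
\[
\dfc\cB(R,p)\leq mc+(L-1)c=dc. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Proposition \ref{prop:upper}, only the lower bound is needed. We use induction on $n$, and we allow $d=0$, for which $I_{n,0}$ is the whole ring. If $d=0$ or $d=n$, then the ideal is principal and has Stanley depth $n$, as required.

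Let $1\leq d<n$ and $c=\lfloor(n-d)/(d+1)\rfloor$. If $d+1$ divides $n-d$, then $c\geq 1$ and $n=(d+1)(c+1)-1$, so the bound follows from Theorem \ref{thm:tight1} and Remark \ref{rem:support}.

Otherwise, split the monomials of $I_{n,d}$ according to whether $x_n$ divides them. Those not divisible by $x_n$ are the monomials of $I_{n-1,d}$. The others are the products $x_n^ju$ with $j\geq1$ and $u\in I_{n-1,d-1}$. Hence
\[
\sdepth I_{n,d}\geq\min\bigl(\sdepth I_{n-1,d},\ 1+\sdepth I_{n-1,d-1}\bigr).
\]
By induction the first entry is $d+c$, and the second is $d+\lfloor(n-d)/d\rfloor\geq d+c$.
\end{proof}

\begin{example}
Let $c=d=2$, so that $n=8$. There are $28$ initial pairs with $m=2$. Their blocks are intervals with four elements each, and together they cover all sets of sizes $2$ and $3$, as well as $28$ sets of size $4$. The $8$ blocks with $m=1$ are copies of $\cD(5)$, and contain five sets of size $4$ each. The single block with $m=0$ is $\cD(8)$, and contains the two alternating words. This accounts for all $28+40+2=\binom84$ sets of size $4$.
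\end{example}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}
We argue in the same way, with Theorem \ref{thm:blocks2} in place of Theorem \ref{thm:blocks1}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Again only the lower bound is needed. We use induction on $n+k$, allowing $k=0$. If $k=0$ or $n=1$, then the ideal is principal and the formula holds. Let $k\geq1$ and $n\geq2$.

Suppose first that $n=(k+1)c+1$ for an integer $c\geq1$, so that $\lceil n/(k+1)\rceil=c+1$. Consider a block $\cB(R,p)$ of Theorem \ref{thm:blocks2}, with $|R|=Lc+1$. If $L=1$, then the block is the Stanley space $x^p\Mon(R)$, of dimension $c+1$. If $L\geq2$, then
\[
2c+1\leq Lc+1\leq L(c+1)-1,
\]
so $\dfc\cD(R)\leq(L-1)c$ by Theorem \ref{thm:model}. By Remark \ref{rem:support}, the block is a finite disjoint union of Stanley spaces of dimension at least $Lc+1-(L-1)c=c+1$. There are finitely many blocks, so we obtain the required decomposition.

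Suppose now that $n\not\equiv1\pmod{k+1}$. The monomials of $\fm^k$ not divisible by $x_n$ are those of $(x_1,\ldots,x_{n-1})^k$ in $n-1$ variables, and the others are those of $x_n\fm^{k-1}$. By induction,
\[
\sdepth\fm^k\geq\min\left(\left\lceil\frac{n-1}{k+1}\right\rceil,\left\lceil\frac nk\right\rceil\right)=\left\lceil\frac n{k+1}\right\rceil. \qedhere
\]
\end{proof}

\begin{example}
Let $k=2$ and $c=1$, so that $n=4$. Each of the ten quadratic monomials generates a Stanley space of dimension $2$. The remaining blocks are
\[
x_i^2x_{i+2}x_{i+3}\Mon(\{i,i+2,i+3\})\quad(i\in\bZ_4)
\qquad\text{and}\qquad
x_1x_2x_3x_4\Mon(\bZ_4).
\]
In degrees $3$ and $4$ these spaces contain $20$ and $30+4+1=35$ monomials, as they should.
\end{example}

\section{Products of chains and complete intersections}\label{sec:applications}
We close with two applications of Theorem \ref{thm:main2}. In both of them, Stanley decompositions are pulled back along a map between sets of monomials.

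Let $g=(g_1,\ldots,g_n)$ be a vector of positive integers with $|g|\geq d\geq 1$. The \emph{ideal of Veronese type} $V_{d,g}$ is generated by the monomials $x^a$ with $|a|=d$ and $a_i\leq g_i$ for all $i$. Its generators are the elements of rank $d$ in $C_{g_1}\times\cdots\times C_{g_n}$.

\begin{corollary}\label{cor:type}
We have $\sdepth V_{d,g}\geq\lceil n/(d+1)\rceil$. Equality holds if $g_i\geq2$ for all $i$ and $n\geq d^3$.
\end{corollary}
\begin{proof}
Let $\pi$ replace each exponent $a_i$ by $\min(a_i,g_i)$. A monomial lies in $V_{d,g}$ if and only if its image under $\pi$ lies in $\fm^d$. The preimage of a Stanley space $x^a\Mon(Z)$ is empty unless $a_i\leq g_i$ for all $i$, and in that case it is $x^a\Mon(Z\cup\{i:a_i=g_i\})$. So the lower bound follows from Theorem \ref{thm:main2}.

Now assume that all $g_i\geq2$ and $n\geq d^3$. If $d\leq2$, then $V_{d,g}=\fm^d$, so let $d\geq3$ and put $q=n+d$. Every monomial of degree $d$ that is not divisible by the cube of a variable is a generator. Thus the number of generators is at least $(1-\eta)\binom{q-1}{d}$, where
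\[
\eta=\frac{n\binom{q-4}{d-3}}{\binom{q-1}{d}}=\frac{n\,d(d-1)(d-2)}{(q-1)(q-2)(q-3)}\leq\frac{q-4}{(q-1)(q-2)}<\frac1{q+1}.
\]
Here we used $n\leq q-3$ and $d(d-1)(d-2)\leq q-4$. By \eqref{eq:count},
\[
(d+1)\sdepth V_{d,g}\leq\frac q{1-\eta}<q+1 .
\]
Therefore $\sdepth V_{d,g}\leq\lfloor q/(d+1)\rfloor=\lceil n/(d+1)\rceil$.
\end{proof}

\begin{remark}
The assumption $g_i\geq2$ cannot be dropped from the equality statement. For $g=(1,\ldots,1)$ we have $V_{d,g}=I_{n,d}$, and for $d\geq3$ Theorem \ref{thm:main1} gives a strictly larger value.
\end{remark}

The last result is due to Shen for $k=1$ \cite{She}. For general $k$, the upper bound appears in \cite{Cim18}.

\begin{corollary}\label{cor:ci}
Let $u_1,\ldots,u_r\in K[x_1,\ldots,x_n]$ be nonconstant monomials with pairwise disjoint supports, and let $I=(u_1,\ldots,u_r)$. For every $k\geq1$,
\[
\sdepth I^k=n-r+\left\lceil\frac r{k+1}\right\rceil .
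\]
\end{corollary}
\begin{proof}
Let $J=(y_1,\ldots,y_r)^k\subseteq K[y_1,\ldots,y_r]$. By Theorem \ref{thm:main2}, it suffices to show that $\sdepth I^k=n-r+\sdepth J$.

Send a monomial $w$ to $y^b$, where $u_j^{b_j}$ is the highest power of $u_j$ dividing $w$. Then $w\in I^k$ if and only if $y^b\in J$. The preimage of a Stanley space $y^b\Mon(Z)$ is described by one condition on the support of each $u_j$. For $j\in Z$, the condition is divisibility by $u_j^{b_j}$, which leaves all these variables free. For $j\notin Z$, we require in addition that $w/u_j^{b_j}$ is not divisible by $u_j$. We group such monomials by the first variable whose exponent in $w/u_j^{b_j}$ is smaller than in $u_j$, and by that exponent. This gives finitely many groups, in each of which exactly one variable of $u_j$ has a fixed exponent. So the preimage is a finite disjoint union of Stanley spaces of dimension $n-r+|Z|$, and $\sdepth I^k\geq n-r+\sdepth J$.

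For the converse, choose a variable $x_{i_j}$ in each $u_j$, and let $\alpha_j$ be its exponent there. Let $H$ be $k$ times the largest exponent occurring in $u_1,\ldots,u_r$. Send $y^b$ to the monomial in which $x_{i_j}$ has exponent $\alpha_jb_j$ and every other variable has exponent $H$. This monomial lies in $I^k$ if and only if $|b|\geq k$. The preimage of a Stanley space $x^a\Mon(Z)$ is either empty or a Stanley space in the variables $y_j$ with $i_j\in Z$, and there are at least $|Z|-(n-r)$ of these. Hence $\sdepth J\geq\sdepth I^k-(n-r)$.
\end{proof}

\end{document}
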